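\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Waiting times for thin films in two and three dimensions]{A pointwise mass criterion for waiting times in the multidimensional thin-film equation}
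\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K25, 35K65, 35Q35, 35R35, 76D08}
\keywords{thin-film equation, free boundary problem, waiting time phenomenon, entropy estimate, spherical harmonics}

\begin{abstract}
For the thin-film equation with mobility exponent $n\in(2,3)$, De~Nitti and Fischer showed that the bound $\fint_{B_r(x_0)}u_0\le\kappa r^{4/n}$ on the initial mass implies a waiting time at $x_0$, and that it is also necessary in one dimension. We prove its necessity in dimensions $d=2$ and $d=3$. If $n\ge 32/15$ (for $d=2$) or $n\ge 20/9$ (for $d=3$), the time at which the film wets an arbitrary point is comparable to $\kappa^{-n}$, with no assumption on the geometry of the support. For all $n\in(2,3)$, the criterion is necessary and sufficient at almost every point of a Lipschitz free boundary, and in a nontangential sense at every point of differentiability. The proof uses a bounded, singularly weighted version of the Bernis--Friedman entropy, whose production is a quadratic form up to lower-order terms. Only the spherical harmonics of degree one have the wrong sign in this form, and they are controlled by the nonnegativity of the solution.
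\end{abstract}

\maketitle

\section{Introduction}

\subsection{The thin-film equation}

The height $u(x,t)\ge0$ of a viscous film that spreads under surface tension is modelled by the thin-film equation
\begin{align}\label{TFE}
\partial_t u=-\nabla\cdot(u^n\nabla\Delta u)\qquad\text{in }\Rd\times(0,\infty).
\end{align}
We consider weak slippage, $2<n<3$, and zero contact angle. Droplets on a planar substrate correspond to $d=2$. Nonnegative weak solutions were first constructed in \cite{BF}; see \cite{BBD} for their qualitative properties, and \cite{DGG,GruenCauchy} for the theory in several dimensions.

The free boundary $\partial\supp u(\cdot,t)$ need not advance at once. If the initial data are flat enough near a point $x_0$ of the free boundary, a \emph{waiting time} passes before the film covers $x_0$. Sufficient conditions in terms of the local energy were found by Dal~Passo, Giacomelli, and Gr\"un \cite{DGiG,GruenWT,GG}. Necessary conditions are harder to obtain, because \eqref{TFE} has no comparison principle. The first ones are due to Fischer \cite{FischerARMA,FischerAHP}, who discovered monotonicity formulas for entropies $\int u^{1+\alpha}|x-x_0|^\gamma\dx$ with $-1<\alpha<0$ and singular weights.

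De~Nitti and Fischer \cite{DNF} then identified the relevant quantity,
\begin{align}\label{kappa}
\kappa(x_0):=\sup_{r>0}\,r^{-4/n}\fint_{B_r(x_0)}u_0\dx .
\end{align}
They proved that the waiting time is at least $c\,\kappa(x_0)^{-n}$ for $d\le3$, and at most $C\kappa(x_0)^{-n}$ for $d=1$. For the porous medium equation, the analogous upper bound holds in every dimension by the Harnack inequality of Aronson and Caffarelli \cite{AC}.

For \eqref{TFE} with $d\ge2$, the known upper bounds are of two kinds. Near a $C^4$ portion of the free boundary, \cite{FischerARMA} uses averages of a power $u_0^p$, $p<1$, over thin layers \emph{along} the boundary. A version with layer averages of $u_0$ itself is announced without proof in \cite[Remark~2.4]{DNF}. For points outside the support, \cite{FischerJDE,FischerAHP} give bounds in terms of the total mass, the distance to the support, and its diameter. Utley \cite{Utley} recently obtained bounds of this second kind for an equation with an additional second-order term. Neither kind detects mass that is concentrated near a single boundary point, and to our knowledge the necessity of $\kappa(x_0)<\infty$ has remained open for $d\ge 2$.

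\subsection{Informal summary of the results}

Let $d\in\{2,3\}$ and set
\begin{align*}
n_2:=\tfrac{32}{15}\approx2.13,\qquad n_3:=\tfrac{20}{9}\approx2.22,\qquad
\kappa_0(x_0):=\limsup_{r\to0}\,r^{-4/n}\fint_{B_r(x_0)}u_0\dx .
\end{align*}
Since $u_0$ is integrable, $\kappa(x_0)$ is finite if and only if $\kappa_0(x_0)$ is. We prove the following.
\begin{itemize}
\item For $n_d\le n<3$, the time at which the film wets a point $x_0$ is comparable to $\kappa(x_0)^{-n}$, for \emph{every} $x_0\in\Rd$. This covers corners, cusps, holes, and isolated zeros. In particular, the one-dimensional upper bound of \cite{DNF} holds unchanged in two and three dimensions.
\item For all $n\in(2,3)$, at almost every point $x_0$ of a Lipschitz free boundary, a waiting time occurs if and only if $\kappa_0(x_0)<\infty$.
\item For all $n\in(2,3)$, at every point $x_0$ where the free boundary is differentiable, $\kappa_0(x_0)<\infty$ holds if and only if every nontangential exterior cone stays dry near $x_0$ for a positive time.
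\end{itemize}
As an example, let $u_0(x)=(x_1)_+^2|x|^{a-2}$ near the origin, with $1<a<4/n$. The average of $u_0$ over a boundary layer of width $r$ is $O(r^2)=o(r^{4/n})$, so the criteria based on layers give no information. However, $\kappa_0(0)=\infty$. Hence the film immediately advances into $\{x_1<0\}$ near the origin for every $n\in(2,3)$, and it immediately covers the origin if $n\ge n_d$.

We do not prove the bound at \emph{every} point when $2<n<n_d$. Remark~\ref{RemarkOpen} describes the obstruction.

{\bf Notation.} We write $\beta:=4/n\in(\frac43,2)$, and $B_r$ for the ball of radius $r$ around the origin. Constants $c,C>0$ depend only on $d$ and $n$ unless stated otherwise, and $f\simeq g$ means $cg\le f\le Cg$. We use the convention $\infty^{-n}=0$. Results in \cite{DNF} are numbered as in its arXiv version.

\section{Main Results}

Throughout, $d\in\{2,3\}$ and $n\in(2,3)$. The initial data $u_0\in H^1(\Rd)$ are nonnegative, compactly supported, and not identically zero. The function $u$ is any energy-dissipating weak solution in the sense of Definition~\ref{DefSolution} below. For almost every $t$ the function $u(\cdot,t)$ is continuous, and point values refer to the continuous representative.

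\begin{definition}\label{DefWaiting}
As in \cite{DNF}, the \emph{waiting time} is
\begin{align*}
T^*(x_0)&:=\operatorname{essinf}\{t>0:x_0\in\supp u(\cdot,t)\}&&\text{if }x_0\notin\supp u_0,\\
T^*(x_0)&:=\operatorname{essinf}\{t>0:x_0\notin\overline{\Rd\setminus\supp u(\cdot,t)}\}&&\text{if }x_0\in\partial\supp u_0.
\end{align*}
The \emph{dry set} up to time $T$ and the \emph{wetting time} of a point $x_0\in\Rd$ are
\begin{align*}
\K_T&:=\{x\in\Rd:u(x,t)=0\text{ for a.e. }t\in(0,T)\},\\
T^+(x_0)&:=\sup\{T\ge0:x_0\in\K_T\}.
\end{align*}
\end{definition}

By continuity, $T^*\le T^+$. Using a countable dense subset of $\K_T$, one sees that $\K_T$ is closed and that $u(\cdot,t)$ vanishes on all of $\K_T$ for a.e.\ $t\in(0,T)$.

\begin{theorem}\label{Thm1}
Let $n\in[n_d,3)$. Then for every $x_0\in\Rd$
\begin{align*}
c\,\kappa(x_0)^{-n}\le T^+(x_0)\le C\,\kappa(x_0)^{-n}.
\end{align*}
In particular, $T^*(x_0)\le C\kappa(x_0)^{-n}$ at every point on the boundary or outside of $\supp u_0$. The lower bound for $T^+$ holds for all $n\in(2,3)$.
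\end{theorem}

The new part is the upper bound; the lower bound follows by the method of \cite{DNF}. By \cite[Theorem~2.2]{DNF}, one has $T^*(x_0)\ge c\kappa(x_0)^{-n}$ for all $n\in(2,3)$ if $x_0\notin\supp u_0$, or if $\supp u_0$ satisfies an exterior cone condition at $x_0$ (with $c$ then depending on the opening angle). At all such points, $T^*$ is therefore determined up to a constant factor when $n\ge n_d$.

To cover the whole range of exponents, we use a weak geometric condition on the dry set. We say that a closed set $\K$ \emph{contains an $\eps$-approximate hyperplane at $x_0$ up to scale $R\in(0,\infty]$} if for every $r\in(0,R)$ there is a hyperplane $\Pi_r\ni x_0$ such that
\begin{align*}
\dist(y,\K)\le\eps r\qquad\text{for all }y\in\Pi_r\cap\partial B_r(x_0).
\end{align*}
This implies $x_0\in\K$.

\begin{theorem}\label{Thm2}
Let $n\in(2,3)$. There is $\eps_0=\eps_0(d,n)>0$ with the following property. If $\K_T$ contains an $\eps_0$-approximate hyperplane at $x_0$ up to some scale $R$, then
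\begin{align*}
\kappa_0(x_0)\le CT^{-1/n}.
\end{align*}
If $R=\infty$, then $\kappa(x_0)\le CT^{-1/n}$.
\end{theorem}

\begin{corollary}\label{Cor}
Let $n\in(2,3)$.
\begin{itemize}
\item[a)] Let $\supp u_0$ be the closure of a Lipschitz domain. Then for $\mathcal H^{d-1}$-almost every $x_0\in\partial\supp u_0$ we have $T^*(x_0)\le C\kappa_0(x_0)^{-n}$, and $T^*(x_0)>0$ if and only if $\kappa_0(x_0)<\infty$.
\item[b)] Let $x_0\in\partial\supp u_0$ and let $e$ be a unit vector. Suppose that each of the cones
\[
\mathcal C_\lambda:=\{x:(x-x_0)\cdot e>|x-x_0|\cos\lambda\},\qquad 0<\lambda<\tfrac\pi2,
\]
is disjoint from $\supp u_0$ in some neighborhood of $x_0$. Then $\kappa_0(x_0)<\infty$ if and only if for every $\lambda<\frac\pi2$ there are $R,T>0$ with $\mathcal C_\lambda\cap B_R(x_0)\subset\K_T$.
\end{itemize}
\end{corollary}

\begin{remark}\label{RemarkOpen}
We do not know whether the upper bound in Theorem~\ref{Thm1} holds at every point for $2<n<n_d$. The assumption $n\ge n_d$ enters only in Lemma~\ref{LemSphere}a), through the positivity of a quadratic form on nonnegative functions on the sphere. For $n$ close to $2$ this form is negative at the function $1+\theta_1$. Thus $n_d$ could be lowered slightly, but our entropy cannot reach all $n>2$.
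\end{remark}

It remains to recall the class of solutions. It is that of \cite[Definition~2.5]{DNF}, and existence is proved in \cite{GruenCauchy}.

\begin{definition}[Energy-dissipating weak solutions]\label{DefSolution}
A function $u\ge0$ on $\Rd\times[0,\infty)$ is an \emph{energy-dissipating weak solution} with initial data $u_0$ if for every $T>0$ we have $u\in L^\infty((0,T);H^1(\Rd)\cap L^1(\Rd))$ and, with Lebesgue spaces taken over $\Rd\times(0,T)$:
\begin{itemize}
\item[a)] $\nabla u^{\frac{n+2}6}\in L^6$, $u^{\frac{n-2}2}\nabla u\otimes D^2u\in L^2$, and $\mathbf 1_{\{u>0\}}u^{\frac n2}\nabla\Delta u\in L^2$;
\item[b)] $D^2u^{\frac{1+b}2}\in L^2$ and $\nabla u^{\frac{1+b}4}\in L^4$ for all $b\in(n-1,2)$;
\item[c)] $u\in H^1((0,T);(W^{1,p}(\Rd))')$ for all $p>\frac{4d}{2d+n(2-d)}$;
\item[d)] $\int_0^T\langle\partial_tu,\psi\rangle\dt=\int_0^T\int J\cdot\nabla\psi\dx\dt$ for all $\psi\in L^2((0,T);W^{1,\infty}(\Rd))$, where $J:=\mathbf 1_{\{u>0\}}u^n\nabla\Delta u$;
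\item[e)] $u(\cdot,t)\to u_0$ in $L^1(\Rd)$ as $t\to0$.
\end{itemize}
\end{definition}

We work with the representative $u\in C([0,\infty);L^2_{loc}(\Rd))$. By a), Morrey's inequality, and interior elliptic regularity, for a.e.\ $t$ the function $u(\cdot,t)$ is continuous and belongs to $H^3_{loc}(\{u(\cdot,t)>0\})$.

\section{Strategies for the proofs of the main results}

\subsection{Strategy for the entropy production estimate}

We adopt from \cite{FischerARMA} the idea of an entropy with a weight that is singular at the dry point, but we use a different entropy. For the Bernis--Friedman entropy \cite{BF}, a formal computation gives
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\frac{u^{2-n}}{2-n}\,\psi\dx=\int\big(u\nabla\psi-(n-1)\psi\nabla u\big)\cdot\nabla\Delta u\dx .
\end{align*}
The right-hand side is a \emph{quadratic} form in $u$. If $\psi$ is a power of $|x|$, it can be analyzed in logarithmic polar coordinates by spherical harmonics. This technique was used for the biharmonic equation by Mayboroda and Maz'ya \cite{MM1,MM2}, who in \cite{MM1} also exploit the restriction to a hemisphere.

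In our form, only the harmonics of degree one contribute negatively. For $n\ge n_d$ we compensate them with the inequality $\int f(\theta)f(-\theta)\,\mathrm d\theta\ge0$, valid for $f\ge0$. If the solution vanishes on a hyperplane, we can remove them for every $n\in(2,3)$ by an even reflection.

The Bernis--Friedman entropy is infinite for compactly supported solutions. We therefore truncate it below the height $h(t)|x|^{4/n}$. The truncation is switched off so slowly that its errors are subquadratic, up to an arbitrarily small fraction of the leading term. As $n>2$, the truncated entropy is \emph{bounded}.

\subsection{Strategy for the passage from entropy to mass}

A bounded entropy cannot blow up, so the blow-up argument of \cite{FischerARMA,DNF} is not available. Instead, we let the height $h(t)$ decay like $t^{-1/n}$. This forces the entropy to grow like a power of $t$, up to a small error. If the point is to stay dry for a long time, the entropy production must therefore be small at early times.

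On the other hand, the local energy estimate shows that a large mass stays in $B_{2r}$ for its natural time scale, unless a much larger mass is present in $B_{4r}$. The first alternative produces too much entropy. The second cannot recur on all larger scales, because the total mass is finite.

\section{Proof of the necessary condition for the waiting time phenomenon}

We take $x_0=0$ and write $x=e^s\theta$ with $(s,\theta)\in Z:=\R\times\Sp$, where $\Sp:=\Sp^{d-1}$. In this section $\nabla$, $D^2$, $\Delta=\partial_s^2+\Delta_\Sp$, and integrals without a differential refer to the product metric on $Z$. Euclidean derivatives carry the subscript $x$. An \emph{equator} is the intersection of $\Sp$ with a hyperplane through the origin.

\subsection{The entropy and its production}

For $\delta\in(0,\frac13]$, to be fixed in Proposition~\ref{PropProd}, define
\begin{gather*}
\chi(z):=1-(1+z)^{-\delta},\qquad X(z):=\int_0^z\chi(y)\dy,\\
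\phi(z):=\int_z^\infty\chi(y)y^{-n}\dy,\qquad\Phi(z):=\int_0^z\phi(y)\dy,\qquad\xi(z):=z^n\phi(z).
\end{gather*}
We have $\chi\simeq\min\{z,1\}$. Since $2<n<3$, this gives
\begin{align}\label{PhiBounds}
z\phi(z)\simeq\min\{z^{3-n},z^{2-n}\},\qquad\Phi(z)\simeq\min\{z^{3-n},1\},\qquad 1+X(z)\simeq1+z,
\end{align}
with constants that also depend on $\delta$. For a weight $\omega=\omega(s)$ set
\begin{align*}
L&:=\Delta_\Sp+(\partial_s+\beta)(\partial_s+\beta+d-2),\\
M_\omega[f,g]&:=\omega\Delta_\Sp f+(\partial_s+2-\beta)\Big(\omega\partial_sf+\big((d+\beta)\omega-\omega'\big)g\Big),\\
P_\omega(A)&:=\int_{\{A>0\}}LA\;M_\omega[X(A),\xi(A)].
\end{align*}
Fix $b\in(n-1,2)$. We call a continuous function $A\ge0$ on $Z$ \emph{admissible} if $A\in H^3_{loc}(\{A>0\})$ and
\begin{align*}
\mathcal E:=1+A^2+\mathbf 1_{\{A>0\}}\big(A^{b-1}|D^2A|^2+A^{b-3}|\nabla A|^4\big)\in L^1_{loc}(Z).
\end{align*}
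Given a positive $C^1$ function $h$ on a compact time interval, let
\begin{align}\label{DefA}
A(s,\theta,t):=\frac{u(e^s\theta,t)}{h(t)e^{\beta s}}.
\end{align}
By Definition~\ref{DefSolution}b), $A(\cdot,t)$ is admissible for a.e.\ $t$, and $\mathcal E$ is integrable on bounded subsets of space-time.

\begin{lemma}\label{LemEntropy}
Let $\omega\in C_c^\infty(\R)$. Then $E(t):=\int_Z\omega\,\Phi(A(\cdot,t))$ is absolutely continuous, and
\begin{align*}
E'=-\frac{h'}h\int_Z\omega A\phi(A)+h^nP_\omega(A).
\end{align*}
\end{lemma}

\begin{proof}
Let $\Theta$ be smooth, with $\Theta=0$ on $[0,1]$, $\Theta=1$ on $[2,\infty)$, and $0\le\Theta\le1$. Put $\phi_j(z):=\phi(z)\Theta(jz)$, $\chi_j:=-z^n\phi_j'$, and $\xi_j:=z^n\phi_j$. Let $\Phi_j$ and $X_j$ be the primitives of $\phi_j$ and $\chi_j$ that vanish at zero.

By Definition~\ref{DefSolution}a) and the Poincar\'e inequality, $u\in L^{n+2}_{loc}$ in space-time. H\"older's inequality then gives $\nabla_xu\in L^{n+2}_{loc}$ and $J\in L^{(n+2)/(n+1)}_{loc}$. These exponents are conjugate, so mollification in $x$ justifies the chain rule
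\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_Z\omega\Phi_j(A)=-\frac{h'}h\int_Z\omega A\phi_j(A)+\int_\Rd J\cdot\nabla_x\Psi_j\dx,
\end{align*}
where $\Psi_j:=h^{-1}e^{-(d+\beta)s}\omega\phi_j(A)$. For a.e.\ $t$, $\Psi_j$ has compact support in $\{u(\cdot,t)>0\}$. Hence the last integral equals $-\int\Delta_xu\,\Div_x(u^n\nabla_x\Psi_j)\dx$. We have $\mathrm dx=e^{ds}\ds\,\mathrm d\theta$ and, using $n\beta=4$,
\begin{align*}
\Delta_xu&=he^{(\beta-2)s}LA,\\
\Div_x(u^n\nabla_x\Psi_j)&=e^{-ds}\Div\big(e^{(d-2)s}u^n\nabla\Psi_j\big)=-h^{n-1}e^{(2-\beta-d)s}M_\omega[X_j(A),\xi_j(A)].
\end{align*}
So this integral is $h^n\int LA\,M_\omega[X_j(A),\xi_j(A)]$.

It remains to let $j\to\infty$. On $(0,1]$ we have $|\chi_j|+|\xi_j'|\le Cz$, $|\chi_j'|\le C$, and $\xi_j\le Cz^2$, uniformly in $j$. On $\{0<A\le1\}$ the integrand is therefore bounded by a multiple of
\begin{align}\label{Domination}
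\big(|D^2A|+|\nabla A|+A\big)\big(A|D^2A|+|\nabla A|^2+A|\nabla A|+A^2\big)\le CA^{\frac{1-b}2+\frac{3-b}2}\mathcal E\le C\mathcal E.
\end{align}
On $\{A>1\}$ it is independent of $j\ge2$ and bounded by a multiple of $|D^2A|^2+A^{-2}|\nabla A|^4+A^2\le\mathcal E$. Dominated convergence concludes the proof.
\end{proof}

The central estimate is the following lower bound on $P_\omega$, which is proved in Section~\ref{SecPositivity}. We set $\gamma_-:=\frac{6-d}5$. For $s_1+2<s_2$, let $\eta$ be a smooth cutoff with values in $[0,1]$, supported in $[s_1,s_2]$ and equal to $1$ on $[s_1+1,s_2-1]$, whose derivatives are bounded independently of $s_1$ and $s_2$. Let
\[
\Sigma_1:=[s_1,s_1+1]\times\Sp,\qquad\Sigma_2:=[s_2-1,s_2]\times\Sp,\qquad\Sigma:=\Sigma_1\cup\Sigma_2.
\]

\begin{proposition}\label{PropProd}
There exist $\delta\in(0,\frac13]$, $\eps_0\in(0,\frac14]$, and a smooth bounded weight $0<\omega_1\in L^1(\R)$, depending only on $d$ and $n$, with
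\begin{align}\label{WeightAsymptotics}
\omega_1(s)\simeq e^{2(\beta-\gamma_-)s}\quad\text{for }s\le0,\qquad\lim_{s\to\infty}\omega_1(s)=0,
\end{align}
such that the following holds. Let $r>0$, $\omega_r:=\omega_1(\cdot-\log r)$, and $\omega:=\eta^4\omega_r$. Let $A$ be admissible, and assume one of the conditions
\begin{itemize}
\item[(I)] $n\ge n_d$;
\item[(II)] for each $s\in[s_1,s_2]$ there is an equator $\Gamma_s$ such that every point of $\{s\}\times\Gamma_s$ lies within distance $2\eps_0$ of a zero of $A$.
\end{itemize}
Then
\begin{align*}
P_\omega(A)\ge c\int_Z\omega A^2-C-C\int_\Sigma\omega_rA^2 .
\end{align*}
\end{proposition}

\subsection{Proof of the upper bounds on waiting times}

We abbreviate
\begin{align}\label{Defm}
\m(r,t):=r^{-\beta}\fint_{B_r}u(x,t)\dx .
\end{align}

\begin{proof}[Proof of Theorem~\ref{Thm2} and of the upper bound in Theorem~\ref{Thm1}]
Let $0\in\K_T$ with $0<T<\infty$. In the case of Theorem~\ref{Thm1} we set $R:=\infty$; then (I) holds. In the case of Theorem~\ref{Thm2}, (II) holds for a.e.\ $t\in(0,T)$ whenever $e^{s_2}<R$, because the metric of $Z$ is $|\mathrm dx|/|x|$ and $\eps_0\le\frac14$.

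Let $\eps\in(0,1]$, $t_0\in[0,T)$, and $0<\tau\le(T-t_0)/2$. For $t\in[t_0,T-\tau]$ we use \eqref{DefA} with
\begin{align*}
y:=t-t_0+\tau\in[\tau,T-t_0],\qquad h(t):=\eps y^{-1/n}\ge\eps T^{-1/n}.
\end{align*}

\smallskip
\noindent\emph{Step 1. The cutoff errors.}
Since $u(0,t)=0$ for a.e.\ $t<T$, Morrey's inequality yields
\begin{align*}
\int_0^T\sup_{B_\rho}u^{n+2}\dt\le C\rho^{6-d}\int_0^T\!\!\int_\Rd|\nabla_xu^{\frac{n+2}6}|^6\dx\dt .
\end{align*}
Put $\rho=e^{s_1+1}$. By \eqref{WeightAsymptotics} and $\gamma_-<\frac{6-d}{n+2}$, we obtain for fixed $r,\eps,T$
\begin{align}\label{InnerError}
\int_{t_0}^{T-\tau}\!\!\int_{\Sigma_1}\omega_rA^2\dt\le C(r,\eps,T)\,\rho^{-2\gamma_-}\int_0^T\sup_{B_\rho}u^2\dt\to0\qquad\text{as }s_1\to-\infty.
\end{align}
On the outer part we have
\begin{align*}
\int_{\Sigma_2}\omega_rA^2\le C\eps^{-2}T^{2/n}e^{-(d+2\beta)s_2}\sup_{t\le T}\|u(\cdot,t)\|_{L^2}^2\sup_{s\ge s_2-1-\log r}\omega_1(s).
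\end{align*}
If $R=\infty$, we set $r_0:=\infty$ and, for given $r$, choose $s_2$ large. If $R<\infty$, we take $s_2:=\log(R/2)$ and require $r\le r_0$ for some small $r_0=r_0(u,T,R,\eps)>0$. In both cases we can achieve
\begin{align}\label{OuterError}
\int_{\Sigma_2}\omega_rA^2\le1\qquad\text{and}\qquad\log r\le s_2-1 .
\end{align}

\smallskip
\noindent\emph{Step 2. Smallness on short time intervals.}
We have $-h'/h=1/(ny)$ and $h^n=\eps^n/y$. Lemma~\ref{LemEntropy}, Proposition~\ref{PropProd}, and \eqref{OuterError} give
\begin{align*}
yE'\ge\int_Z\omega\Big(\frac1nA\phi(A)+c\eps^nA^2\Big)-C\eps^n\Big(1+\int_{\Sigma_1}\omega_rA^2\Big).
\end{align*}
For $z\ge1$ we have $z^{2-n}+\eps^nz^2\ge\eps^{n-2}$, as one sees by distinguishing $z\le1/\eps$ and $z>1/\eps$. Together with \eqref{PhiBounds}, this shows that
\[
\frac1nz\phi(z)+\frac c2\eps^nz^2\ge a\Phi(z)\qquad\text{for all }z\ge0,
\]
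where $a:=c'\eps^{n-2}\le1$ and $c'=c'(d,n)>0$. Therefore
\begin{align*}
(y^{-a}E)'\ge\eps^ny^{-a-1}\Big(\frac c2\int_Z\omega A^2-C-C\int_{\Sigma_1}\omega_rA^2\Big).
\end{align*}
We integrate over $y\in(\tau,T-t_0)$. Since $\Phi$ is bounded and $\omega_1\in L^1$, we have $0\le E\le C$. Letting $s_1\to-\infty$ and using \eqref{InnerError}, we find
\begin{align*}
\eps^n\tau^{-a}\fint_{t_0}^{t_0+\tau}\!\!\int_{\{s<\log r\}}\omega_rA^2\dt\le C(T-t_0)^{-a}+C\eps^na^{-1}\tau^{-a}.
\end{align*}
By \eqref{WeightAsymptotics}, $\omega_r\ge c\,(e^s/r)^{d+2\beta}$ for $s<\log r$. Also $h\le\eps\tau^{-1/n}$. We conclude that for all $r\le r_0$
\begin{align*}
\tau^{2/n}r^{-2\beta}\fint_{t_0}^{t_0+\tau}\!\!\fint_{B_r}u^2\dx\dt\le C\eps^{2-n}\Big(\frac\tau{T-t_0}\Big)^a+C\eps^{4-n}.
\end{align*}
Let $\tau_1=\tau_1(d,n)\le1$ be the constant from Lemma~\ref{LemMass}. We first choose $\eps$ and then $\vartheta\in(0,\frac12]$ small, both depending only on $d$ and $n$. By Jensen's inequality we obtain
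\begin{align}\label{Smallness}
\tau^{2/n}\fint_{t_0}^{t_0+\tau}\m(r,t)^2\dt<4^{-d-\beta-4}\tau_1^{2/n}\qquad\text{if }r\le r_0\text{ and }\tau\le\vartheta(T-t_0).
\end{align}
Note that $r_0$ does not depend on $t_0$ or $\tau$.

\smallskip
\noindent\emph{Step 3. Iteration towards large scales.}
Define
\begin{align*}
N(r):=\sup_{0\le t<T}(T-t)^{1/n}\m(r,t)\le CT^{1/n}r^{-d-\beta}\sup_{t\le T}\|u(\cdot,t)\|_{L^1}.
\end{align*}
We claim that
\begin{align}\label{Recursion}
N(r)\le\max\{\vartheta^{-1/n},\tfrac12N(4r)\}\qquad\text{if }2r\le r_0.
\end{align}
Suppose that \eqref{Recursion} fails. Choose $t_0$ such that $\m_0:=\m(r,t_0)$ satisfies $(T-t_0)^{1/n}\m_0\ge N(r)/2$. Since $N(4r)<2N(r)$, we have $\m(4r,t)\le8\m_0$ for $t_0\le t\le(t_0+T)/2$. Since $N(r)>\vartheta^{-1/n}$, the time $\tau:=\tau_1(8\m_0)^{-n}$ satisfies $\tau\le\vartheta(T-t_0)$. Lemma~\ref{LemMass} with $K=8\m_0$ now gives
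\[
\m(2r,t)\ge2^{-d-\beta-1}\m_0\qquad\text{for all }t\in[t_0,t_0+\tau].
\]
As $\tau^{2/n}\m_0^2=4^{-3}\tau_1^{2/n}$, this contradicts \eqref{Smallness} at radius $2r$.

Iterating \eqref{Recursion} yields $N(r)\le\max\{\vartheta^{-1/n},2^{-k}N(4^kr)\}$ as long as $2\cdot4^{k-1}r\le r_0$. If $R=\infty$, we let $k\to\infty$ and obtain $N(r)\le\vartheta^{-1/n}$ for all $r>0$. If $R<\infty$, we take the largest admissible $k$. Since $N$ is bounded on $[r_0/2,\infty)$, we obtain $\limsup_{r\to0}N(r)\le\vartheta^{-1/n}$. In view of $N(r)\ge T^{1/n}\m(r,0)$, the assertions follow.
\end{proof}

\subsection{Reduction to a quadratic form}

We now prepare the proof of Proposition~\ref{PropProd}. The Ricci tensor of $Z$ is nonnegative. We put
\begin{align*}
Q_\omega(w)&:=\int_ZLw\;M_\omega\Big[w,\frac w{n-1}\Big],\\
\mathcal B(w)&:=\tfrac23\big(|D^2w|^2+\Ric(\nabla w,\nabla w)\big)+\tfrac13|\Delta w|^2 .
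\end{align*}

\begin{lemma}\label{LemReduction}
Let $\delta\in(0,\frac13]$, $0\le\zeta\in C_c^\infty(\R)$, $\omega:=\zeta^4$, and $m:=\zeta+|\zeta'|+|\zeta\zeta''|^{1/2}$. If $A$ is admissible, then $w:=X(A)\in H^2_{loc}(Z)$ and
\begin{align*}
P_\omega(A)\ge Q_\omega(w)-6\delta\int_Z\omega\mathcal B(w)-C(d,n,\delta)\int_Zm^4(1+A)^{2-\delta}.
\end{align*}
\end{lemma}

\begin{proof}
In this proof constants may depend on $\delta$, and $\chi$ and its derivatives are evaluated at $A$. We write $\varrho:=1+A$.

Replacing $X'=\chi$ by $\chi\,\Theta(jA)$ and letting $j\to\infty$ shows that $w\in H^2_{loc}$. Indeed, the Hessians of the approximations are dominated by $C\mathcal E^{1/2}$. We obtain $D^2w=\chi D^2A+\chi'\nabla A\otimes\nabla A$ on $\{A>0\}$, while the derivatives of $w$ vanish a.e.\ on $\{A=0\}$. All integrals below are taken over $\{A>0\}$. Define
\begin{gather*}
\mathcal T:=\chi\mathcal B(A)+\tfrac13|\chi''||\nabla A|^4,\\
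H:=\zeta^2\big(\chi^{1/2}|D^2A|+\varrho^{-1-\delta/2}|\nabla A|^2\big),\qquad
G:=\zeta m\varrho^{-\delta/2}|\nabla A|+m^2\varrho^{1-\delta/2}.
\end{gather*}
As $-\chi''=\delta(1+\delta)\varrho^{-2-\delta}$, we have $H^2\le C\omega\mathcal T$. Young's inequality gives $G\le\eps H+C_\eps m^2\varrho^{1-\delta/2}$ for every $\eps>0$. Hence, for any constant $C_1$,
\begin{align}\label{Absorb}
C_1G(H+G)\le3\delta\,\omega\mathcal T+C(C_1)\,m^4\varrho^{2-\delta}.
\end{align}

\smallskip
\noindent\emph{Step 1. Lower-order terms.}
Let $\Xi:=\xi-X/(n-1)$. From $\xi(z)=z\int_1^\infty\chi(zy)y^{-n}\dy$ we get
\begin{align*}
\Xi'(z)=\int_1^\infty\big(\chi(zy)-\chi(z)+zy\chi'(zy)\big)y^{-n}\dy .
\end{align*}
The bracket lies between $0$ and $2\min\{zy,(1+z)^{-\delta}\}$. Since $n>2$, this yields
\[
|\Xi'(A)|\le C\chi\varrho^{-\delta},\qquad|\Xi(A)|\le C\chi\varrho^{1-\delta}.
\]
The function $Y:=A-w$ satisfies $0\le Y\le2\varrho^{1-\delta}$, $\nabla Y=\varrho^{-\delta}\nabla A$, and $\Delta Y=\varrho^{-\delta}\Delta A-\chi'|\nabla A|^2$.

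Write $L=\Delta+L_1$, where $L_1$ is of first order, and
\[
M_\omega[f,g]=\omega\Delta f+b_1\partial_sf+b_2\partial_sg+b_3g .
\]
The coefficients satisfy $|b_1|+|b_2|\le C\zeta^3m$ and $|b_3|\le C\zeta^2m^2$. With
\[
B_1:=b_1\partial_sw+\frac{b_2\partial_sw+b_3w}{n-1},\qquad B_2:=b_2\partial_s\Xi(A)+b_3\Xi(A),
\]
we have
\begin{align}\label{Difference}
P_\omega(A)-Q_\omega(w)=\int\omega\Delta Y\Delta w+\int\Big(L_1Y\,(\omega\Delta w+B_1)+\Delta Y\,B_1+LA\,B_2\Big).
\end{align}
The preceding bounds, together with $w\le\chi A$ and $\zeta\le m$, imply
\begin{align*}
\zeta^2|\Delta w|&\le CH,&\zeta^2|L_1Y|&\le C\varrho^{-\delta/2}G,\\
|B_1|&\le C\zeta^2\chi\varrho^{\delta/2}G,&\zeta^2\chi|\Delta Y|&\le C\varrho^{-\delta/2}H,\\
|B_2|&\le C\zeta^2\chi\varrho^{-\delta/2}G,&\zeta^2\chi|LA|&\le C(H+\varrho^{\delta/2}G).
\end{align*}
So the second integrand in \eqref{Difference} is bounded by $CG(H+G)$.

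\smallskip
\noindent\emph{Step 2. The leading term.}
We use the integration by parts formula of Dal~Passo, Garcke, and Gr\"un \cite{DGG}, in a version on $Z$. Let
\[
W_1:=\chi'|\nabla A|^2\nabla A,\qquad W_2:=\chi\,(D^2A\,\nabla A-\Delta A\,\nabla A).
\]
By direct computation and Bochner's formula,
\begin{align*}
\Div W_1&=\chi''|\nabla A|^4+\chi'|\nabla A|^2\Delta A+2\chi'D^2A(\nabla A,\nabla A),\\
\Div W_2&=\chi\big(|D^2A|^2+\Ric(\nabla A,\nabla A)-|\Delta A|^2\big)+\chi'\big(D^2A(\nabla A,\nabla A)-|\nabla A|^2\Delta A\big).
\end{align*}
It follows that $\Delta A\,\Delta w=\mathcal T+\frac13\Div(W_1-2W_2)$.

We multiply this identity by $\omega$ and integrate by parts. No terms arise on $\partial\{A>0\}$. To see this, replace $\chi$ by $\chi\,\Theta(jA)$ and pass to the limit, using \eqref{Domination} and $A^{-1}|\nabla A|^4\le\mathcal E$ on $\{0<A\le1\}$. Next, Bochner's formula for $w\in H^2_{loc}$ and the identity $D^2w\,\nabla w-\Delta w\,\nabla w=\chi W_2$ give
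\[
\int\omega|\Delta w|^2=\int\omega\mathcal B(w)+\frac23\int\chi\nabla\omega\cdot W_2.
\]
Subtracting, we arrive at
\begin{align*}
\int\omega\Delta Y\Delta w=\int\omega\big(\mathcal T-\mathcal B(w)\big)+\int\nabla\omega\cdot\Big(\frac23\varrho^{-\delta}W_2-\frac13W_1\Big).
\end{align*}
The last integrand is bounded by $CGH$. Step~1 and \eqref{Absorb} therefore yield
\begin{align*}
P_\omega(A)-Q_\omega(w)\ge\int\omega\big((1-3\delta)\mathcal T-\mathcal B(w)\big)-C\int m^4\varrho^{2-\delta}.
\end{align*}
Finally, $(\chi')^2\le\delta|\chi''|$ and $\chi^2\le\chi$. By Young's inequality and $\Ric\ge0$,
\begin{align*}
\mathcal B(w)\le(1+3\delta)\chi^2\mathcal B(A)+\Big(1+\frac1{3\delta}\Big)(\chi')^2|\nabla A|^4\le(1+3\delta)\mathcal T.
\end{align*}
Since $\frac{1-3\delta}{1+3\delta}\ge1-6\delta$, the lemma follows.
\end{proof}

\subsection{Positivity of the quadratic form}\label{SecPositivity}

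For $\gamma\in[\gamma_-,2)$ define
\begin{gather*}
\alpha:=\frac{2\gamma+d-4}{n-1},\qquad\mu:=\gamma(\gamma+d-2),\qquad\nu:=(2-\gamma)(\gamma+\alpha),\\
a_1:=2\gamma+d-2,\qquad a_2:=2+\alpha,\qquad
q_\gamma(f):=\int_\Sp(\Delta_\Sp f+\mu f)(\Delta_\Sp f+\nu f)\,\mathrm d\theta .
\end{gather*}
We have $-\frac25\le\alpha<d$, and $\alpha<0$ occurs only for $d=2$ and $\frac45\le\gamma<1$. Hence $\mu,\nu>0$ and
\begin{align}
2d-\mu-\nu&=(2-\gamma)(d-\alpha)>0,\label{Coeff1}\\
a_1a_2-\mu-\nu&=(4-d)\gamma+2(d-2)+\alpha(3\gamma+d-4)>0.\label{Coeff2}
\end{align}

\begin{lemma}\label{LemSphere}
There is $\gamma_+\in(\beta,2)$ such that the following holds for all $\gamma\in[\gamma_-,\gamma_+]$ and all nonnegative $f\in H^2(\Sp)$.
\begin{itemize}
\item[a)] If $n\ge n_d$, then $q_\gamma(f)\ge c\|f\|_{H^2(\Sp)}^2$.
\item[b)] For all $n\in(2,3)$ and every equator $\Gamma$, we have $q_\gamma(f)\ge c\|f\|_{H^2(\Sp)}^2-C\sup_\Gamma f^2$.
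\end{itemize}
\end{lemma}

\begin{proof}
Expand $f=\sum_kf_k$ in spherical harmonics of degree $k$. Then
\begin{align*}
q_\gamma(f)=\sum_{k\ge0}q_k\|f_k\|_{L^2}^2,\qquad q_k:=(\Lambda_k-\mu)(\Lambda_k-\nu),\qquad\Lambda_k:=k(k+d-2).
\end{align*}
As $\Lambda_2=2d$, \eqref{Coeff1} gives
\begin{align}\label{EvenModes}
q_k\ge q_2=q_0+2d(2d-\mu-\nu)>q_0=\mu\nu>0\qquad\text{for }k\ge2 .
\end{align}

\smallskip
\noindent\emph{Proof of a).}
We first show that for $\gamma\in[\gamma_-,\beta]$
\begin{align}\label{KeySign}
2(q_0+q_1)=(2\mu-d+1)(2\nu-d+1)+(d-1)^2>0 .
\end{align}
The coefficient $\nu$ is concave in $\gamma$, so $\nu\ge\min\{\nu(\gamma_-),\nu(\beta)\}$. We have $\nu(\gamma_-)\ge\frac{12}{25}$ if $d=2$, and $\nu(\gamma_-)\ge\frac{21}{25}$ if $d=3$. Using $n=4/\beta$, we find
\[
\nu(\beta)=\frac{\beta(2-\beta)(d+\beta)}{4-\beta}.
\]
This expression is log-concave in $\beta\in[\frac43,\frac4{n_d}]$. Its values at the two endpoints are $\frac{10}9$ and $\frac{465}{1088}$ if $d=2$, and $\frac{13}9$ and $\frac{216}{275}$ if $d=3$. Moreover, $\mu$ is increasing in $\gamma$, with $\frac4{n_2}=\frac{15}8$ and $\frac4{n_3}=\frac95$. We obtain
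\begin{align*}
d=2:&\qquad0\le2\mu-1\le6.04,\qquad2\nu-1\ge-0.15,\\
d=3:&\qquad{-0.04}\le\mu-1\le4.04,\qquad-0.22\le\nu-1\le5 .
\end{align*}
Thus $(2\mu-1)(2\nu-1)>-1$ if $d=2$, and $(\mu-1)(\nu-1)>-1$ if $d=3$. This is \eqref{KeySign}. By continuity, \eqref{KeySign} persists on $[\gamma_-,\gamma_+]$ for some $\gamma_+\in(\beta,2)$.

Let $p:=\frac12(q_0+\max\{-q_1,0\})$. By \eqref{EvenModes} and \eqref{KeySign}, $q_k-(-1)^kp>0$ for all $k$. By compactness of $[\gamma_-,\gamma_+]$, these numbers are at least $c(1+\Lambda_k)^2$. Since $p>0$ and $f\ge0$,
\begin{align*}
q_\gamma(f)\ge q_\gamma(f)-p\int_\Sp f(\theta)f(-\theta)\,\mathrm d\theta=\sum_k\big(q_k-(-1)^kp\big)\|f_k\|_{L^2}^2\ge c\|f\|_{H^2}^2 .
\end{align*}

\smallskip
\noindent\emph{Proof of b).}
Here $\gamma_+\in(\beta,2)$ may be arbitrary, and by rotation we may fix $\Gamma$.

Suppose first that $f=0$ on $\Gamma$. On almost every meridian, $f$ is $C^1$ and has a minimum on $\Gamma$. So the trace of $\nabla f$ on $\Gamma$ vanishes too. The restrictions $f^\pm$ of $f$ to the two hemispheres, extended by zero, therefore belong to $H^2(\Sp)$. The functions $g^\pm(\theta):=f^\pm(\theta)+f^\pm(-\theta)$ are even and contain only harmonics of even degree. By \eqref{EvenModes} and the locality of $q_\gamma$,
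\begin{align}\label{Reflection}
q_\gamma(f)=\tfrac12\big(q_\gamma(g^+)+q_\gamma(g^-)\big)\ge c\|f\|_{H^2}^2 .
\end{align}

If b) were false, there would be $\gamma_j\to\gamma$ and nonnegative functions $f^{(j)}$ with $\|f^{(j)}\|_{H^2}=1$ and $q_{\gamma_j}(f^{(j)})+j\sup_\Gamma(f^{(j)})^2\le1/j$. A subsequence converges weakly in $H^2$, strongly in $H^1$, and uniformly to some $f\ge0$. This limit satisfies $f|_\Gamma=0$ and $q_\gamma(f)\le0$, so $f=0$ by \eqref{Reflection}. But then $q_{\gamma_j}(f^{(j)})\ge c-C\|f^{(j)}\|_{L^2}^2\to c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropProd}]
By translation in $s$ we may assume $r=1$. Let $\sigma\in(0,1]$. Choose a smooth function $\gamma:\R\to[\gamma_-,\gamma_+]$ with $0\le\gamma'\le\sigma$ that equals $\gamma_-$ near $-\infty$ and $\gamma_+$ near $+\infty$. Set
\begin{align*}
\psi(s):=\int_0^s(\beta-\gamma),\qquad\omega_1:=e^{2\psi}.
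\end{align*}
Since $\gamma_-<\beta<\gamma_+$, the weight $\omega_1$ has the asserted properties once $\sigma$ is fixed. The coefficients $\alpha,\mu,\nu,a_1,a_2$ now depend on $s$ through $\gamma(s)$, and their derivatives are $O(\sigma)$. We put
\begin{gather*}
w:=X(A),\qquad f:=e^\psi w,\qquad v:=\eta^2f,\qquad\mathcal R:=\|f\|_{L^2(\Sigma)},\\
\mathcal L:=\Delta+a_1\partial_s+\mu,\qquad\mathcal M:=\Delta+a_2\partial_s+\nu .
\end{gather*}
In Steps 1 and 2, constants without subscripts are independent of $\sigma$, $\delta$, and $\eps_0$.

\smallskip
\noindent\emph{Step 1. Coercivity.}
The function $v\in H^2(Z)$ is nonnegative and compactly supported. Expanding and integrating by parts, we get
\begin{align*}
\int_Z\mathcal Lv\,\mathcal Mv\ge{}&\int_Z\Big(|\partial_s^2v|^2+2|\nabla_\Sp\partial_sv|^2+(a_1a_2-\mu-\nu)|\partial_sv|^2\Big)\\
&+\int_\R q_{\gamma(s)}(v(s,\cdot))\ds-C\sigma\|v\|_{H^2}^2 .
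\end{align*}
In case (I) we apply \eqref{Coeff2} and Lemma~\ref{LemSphere}a). In case (II) we apply \eqref{Coeff2} and Lemma~\ref{LemSphere}b), and note that $v$ vanishes wherever $A$ does. As $\dim Z\le3$, the embedding $H^2\subset C^{0,1/2}$ gives
\[
\sup_{\Gamma_s}v(s,\cdot)^2\le C\eps_0\|v\|^2_{H^2((s-1,s+1)\times\Sp)},
\]
and the right-hand side integrates in $s$ to $C\eps_0\|v\|_{H^2}^2$. In both cases, for small $\eps_0$ there is $c_0=c_0(d,n)>0$ with
\begin{align}\label{Coercive}
\int_Z\mathcal Lv\,\mathcal Mv\ge(4c_0-C\sigma)\|v\|_{H^2}^2 .
\end{align}

\smallskip
\noindent\emph{Step 2. Commutators.}
Since $\psi'=\beta-\gamma$ and $\frac{d+\beta-(n+1)\psi'}{n-1}=\gamma+\alpha$, we have
\begin{align*}
e^\psi Lw&=\Delta_\Sp f+(\partial_s+\gamma)(\partial_s+\gamma+d-2)f=\mathcal Lf+O(\sigma)f,\\
e^{-\psi}M_{\omega_1}\Big[w,\frac w{n-1}\Big]&=\Delta_\Sp f+(\partial_s+2-\gamma)(\partial_s+\gamma+\alpha)f=\mathcal Mf+O(\sigma)f .
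\end{align*}
Including the cutoff, we obtain on $\{\eta>0\}$
\begin{align*}
\big|\eta^2e^\psi Lw-\mathcal Lv\big|+\Big|\eta^{-2}e^{-\psi}M_\omega\Big[w,\frac w{n-1}\Big]-\mathcal Mv\Big|\le C\big(\sigma v+|\eta\eta'\nabla f|+\mathbf 1_\Sigma f\big).
\end{align*}
Let $I:=\|\eta\eta'\nabla f\|_{L^2}$. We integrate by parts and use $\eta^2\Delta f=\Delta v-4\eta\eta'\partial_sf-(\eta^2)''f$. This gives $I^2\le C\mathcal R(\|v\|_{H^2}+I+\mathcal R)$, hence $I\le\sigma\|v\|_{H^2}+C_\sigma\mathcal R$. Consequently,
\begin{align}\label{Commutator}
\begin{split}
Q_\omega(w)&\ge\int_Z\mathcal Lv\,\mathcal Mv-C\sigma\|v\|_{H^2}^2-C_\sigma\mathcal R^2,\\
\int_Z\omega\mathcal B(w)&\le C\|v\|_{H^2}^2+C_\sigma\mathcal R^2 .
\end{split}
\end{align}

\smallskip
\noindent\emph{Step 3. Conclusion.}
By \eqref{Coercive} and \eqref{Commutator}, we can fix $\sigma$ and $\delta$, depending only on $d$ and $n$, such that
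\begin{align*}
Q_\omega(w)-6\delta\int_Z\omega\mathcal B(w)\ge2c_0\|v\|_{H^2}^2-C\mathcal R^2 .
\end{align*}
We apply Lemma~\ref{LemReduction} with $\zeta=\eta e^{\psi/2}$. Here $m^4\le C\omega_1$, and $m=0$ outside $[s_1,s_2]$. By \eqref{PhiBounds} and Young's inequality, the last term in that lemma satisfies
\begin{align*}
C\int_Zm^4(1+A)^{2-\delta}\le c_0\|v\|_{L^2}^2+C\int_Z\omega_1+C\int_\Sigma\omega_1A^2 .
\end{align*}
Since $\mathcal R^2\le\int_\Sigma\omega_1A^2$ and $\int_Z\omega A^2\le C\|v\|_{L^2}^2+C$, the proposition follows.
\end{proof}

\section{Proof of the sufficient condition and of the criteria}

The lower bound on $T^+$ follows from the propagation of degeneracy introduced in \cite{DNF}. We include the short argument, because $T^+$ is not considered there.

\begin{proof}[Proof of the lower bound in Theorem~\ref{Thm1}]
Let $n\in(2,3)$, $x_0=0$, and $\kappa:=\kappa(0)<\infty$. Put $K:=2^{d+\beta+1}\kappa$ and $T:=\tau_1K^{-n}$. If $\m(4r,\cdot)\le K$ on $[0,T]$, then Lemma~\ref{LemMass} with $t'=0$ gives
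\[
\m(r,\cdot)\le2^{d+\beta}\kappa+K/16\le K\qquad\text{on }[0,T].
\]
The bound $\m(r,\cdot)\le K$ holds for all large $r$, and hence for all $r>0$. Letting $r\to0$, we get $u(0,t)=0$ for every $t\le T$ at which $u(\cdot,t)$ is continuous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
a) Fix a rational $T>0$ and let $F_T:=\K_T\cap\partial\supp u_0$. We apply Rademacher's theorem and Lebesgue's density theorem in Lipschitz charts. At $\mathcal H^{d-1}$-a.e.\ $x_0\in F_T$, they yield a tangent hyperplane $\Pi$ with
\[
\sup_{y\in\Pi\cap\partial B_r(x_0)}\dist(y,F_T)=o(r)\qquad\text{as }r\to0.
\]
At such points Theorem~\ref{Thm2} gives $T\le C\kappa_0(x_0)^{-n}$. Discarding countably many null sets, we obtain $T^*\le T^+\le C\kappa_0^{-n}$ almost everywhere. Conversely, $\kappa_0(x_0)<\infty$ implies $T^*(x_0)>0$ by \cite[Theorem~2.2]{DNF}, since a Lipschitz domain satisfies an exterior cone condition.

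b) Suppose $\mathcal C_\lambda\cap B_R(x_0)\subset\K_T$ for some $\lambda\ge\frac\pi2-\eps_0$. Then $\K_T$ contains an $\eps_0$-approximate hyperplane at $x_0$ up to scale $R$, with $\Pi_r=x_0+e^\perp$. Theorem~\ref{Thm2} gives $\kappa_0(x_0)<\infty$.

Conversely, let $\kappa(x_0)<\infty$ and $\lambda<\frac\pi2$. There are $c_\lambda,R>0$ such that $B_{c_\lambda|y-x_0|}(y)$ is disjoint from $\supp u_0$ for all $y\in\mathcal C_\lambda\cap B_R(x_0)$. For $r\ge c_\lambda|y-x_0|$ we have $B_r(y)\subset B_{(1+1/c_\lambda)r}(x_0)$. Hence $\kappa(y)\le C_\lambda\kappa(x_0)$, and the lower bound in Theorem~\ref{Thm1} applies uniformly to all these points.
\end{proof}

\appendix

\section{Auxiliary inequalities}

In this appendix all derivatives are Euclidean, and $U:=u^{(n+2)/6}$.

\subsection{Weighted energy estimate}

We use the following estimate from \cite[Lemma~A.4 and Remark~A.5]{DNF}; see also \cite{GruenWT}. It holds for every energy-dissipating weak solution. For $0\le\varphi\in C_c^\infty(\Rd)$, $\sigma\in(0,1)$, and $0\le t_0<t_1$,
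\begin{align}\label{Energy}
\begin{split}
&\int_{t_0}^{t_1}(t-t_0)^\sigma\int\varphi^6\big(|\nabla U|^6+\mathbf 1_{\{u>0\}}u^n|\nabla\Delta u|^2\big)\dx\dt\\
&\quad\le C\int_{t_0}^{t_1}(t-t_0)^\sigma\int u^{n+2}\big(|\nabla\varphi|^6+\varphi^2|\nabla\varphi|^2|D^2\varphi|^2+\varphi^3|D^2\varphi|^3\big)\dx\dt\\
&\qquad+C\int_{t_0}^{t_1}(t-t_0)^{\sigma-1}\int\varphi^6|\nabla u|^2\dx\dt .
\end{split}
\end{align}
In \cite{DNF} this is written for $t_0=0$. The underlying energy identity is proved there between almost any two times, which gives \eqref{Energy} for almost all $t_0<t_1$. Both sides are continuous in $t_0$ and $t_1$, so it holds for all of them.

\subsection{Persistence of the local mass}

The next lemma is a single-scale form of the mass and energy estimates in \cite[Section~5.1]{DNF}. Recall the notation \eqref{Defm}.

\begin{lemma}\label{LemMass}
There is $\tau_1=\tau_1(d,n)\in(0,1]$ with the following property. Let $r,K>0$ and $0<\tau\le\tau_1K^{-n}$. If $\m(4r,t)\le K$ for all $t\in[t_0,t_0+\tau]$, then
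\begin{align*}
\m(r,t)\le2^{d+\beta}\m(2r,t')+\frac K{16}\qquad\text{for all }t,t'\in[t_0,t_0+\tau].
\end{align*}
\end{lemma}

\begin{proof}
The equation and \eqref{Energy} are invariant under the rescaling $u\mapsto K^{-1}r^{-\beta}u(rx,t_0+K^{-n}t)$. So we may assume $r=K=1$, $t_0=0$, and $\tau\le1$. Then $\int_{B_4}u\dx\le C$ on $[0,\tau]$. Take $\zeta\in C_c^\infty(B_4)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_2$, and set
\begin{align*}
D(t):=\int\zeta^{30}\big(|\nabla U|^6+\mathbf 1_{\{u>0\}}u^n|\nabla\Delta u|^2\big)\dx,\qquad I(t):=\int\zeta^{24}u^{n+2}\dx .
\end{align*}
Morrey's inequality gives $\|\zeta^5U\|_{L^\infty}^6\le C(D+I)$. Since $30\frac{n+1}{n+2}\le24$, it follows that
\[
I\le\|\zeta^5U\|_{L^\infty}^{6(n+1)/(n+2)}\int_{B_4}u\dx\le C(D+I)^{\frac{n+1}{n+2}}.
\]
Thus $I\le\eps D+C_\eps$ for every $\eps>0$. By H\"older's inequality and $\frac{4-n}2<1$,
\[
\int\zeta^{30}|\nabla u|^2\dx\le CD^{1/3}\Big(\int_{B_4}u^{\frac{4-n}2}\dx\Big)^{2/3}\le CD^{1/3}.
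\]
We insert these bounds into \eqref{Energy} with $\varphi=\zeta^5$ and $\sigma\in(\frac12,1)$. Using $t^{\sigma-1}D^{1/3}\le\eps t^\sigma D+C_\eps t^{\sigma-3/2}$ and absorbing, we obtain
\begin{align}\label{DissipationBound}
\int_0^\tau t^\sigma D\dt\le C(\sigma).
\end{align}

The Gagliardo--Nirenberg inequality on $B_2$, applied to $U$ with $\|U\|_{L^{6/(n+2)}(B_2)}\le C$, gives $\int_{B_2}u^n\dx\le C(1+D)^{d(n-1)/(dn+d+6)}$. Hence
\begin{align*}
\int_{B_2}|J|\dx\le D^{1/2}\Big(\int_{B_2}u^n\dx\Big)^{1/2}\le C(1+D)^q,\qquad q:=\frac{dn+3}{dn+d+6}.
\end{align*}
As $d(n-2)<3$, we have $q<\frac23$. We can therefore fix $\sigma\in(\frac12,1)$ with $q(1+\sigma)<1$. By H\"older's inequality and \eqref{DissipationBound},
\begin{align*}
\int_0^\tau\!\!\int_{B_2}|J|\dx\dt\le C\Big(\int_0^\tau t^{-\frac{\sigma q}{1-q}}\dt\Big)^{1-q}\le C\tau^{1-q(1+\sigma)} .
\end{align*}
Testing the equation with a cutoff that equals $1$ on $B_1$ and is supported in $B_2$ now yields
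\[
\int_{B_1}u(x,t)\dx\le\int_{B_2}u(x,t')\dx+C\tau^{1-q(1+\sigma)}.
\]
The claim follows if $\tau_1$ is small enough.
\end{proof}

\end{document}
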